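# Hypersurface symplectic manifolds whose degeneracy locus is not a mapping torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degeneracy locus of a closed orientable log-symplectic or $b^k$-symplectic manifold fibres over the circle. Bischoff and Witte asked whether this can fail for symplectic forms on general hypersurface algebroids. We show that it fails in every even dimension at least four and for every order of degeneracy at least two, even after passing to finite covers of the hypersurface. We also characterize the foliated manifolds that occur as degeneracy loci in order two. In dimension three these are the taut transversely affine foliations, and they occur in all higher orders as well. Our examples come from links of complex surface singularities whose resolution graph contains a cycle.

## Introduction

Many Poisson manifolds are symplectic away from a hypersurface. The best understood ones are the log-symplectic manifolds, for which the top power of the Poisson bivector vanishes transversely. Their degeneracy locus is subject to a strong topological restriction. On a closed orientable manifold it carries a closed one-form without zeros [GMP], so it is a mapping torus by Tischler's theorem [Ti]. The same holds for Scott's $b^k$-symplectic structures [Sc], which degenerate to higher order. This fact is the starting point for constructing such manifolds with a prescribed degeneracy locus [FMM].

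Scott's structures come with a global defining function for the hypersurface, fixed up to a suitable order. If one keeps only their local model, one obtains the symplectic forms on *hypersurface algebroids*. These algebroids were studied by Bischoff–del Pino–Witte [BPW], and their Poisson geometry by Bischoff–Witte [BW]. The one-form on the hypersurface now takes values in a flat line bundle, and Tischler's theorem no longer applies. Bischoff and Witte leave the following problem open [BW, Question 8.1]:

*Is there a compact hypersurface symplectic manifold whose hypersurface is not a mapping torus?*

It has two parts:

1. Which foliated manifolds are degeneracy loci of closed hypersurface symplectic manifolds?
2. Must such a manifold fibre over the circle, at least up to a finite cover?

We answer 1) in order two, and give sufficient conditions in all higher orders. The answer to 2) is negative.

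**Summary of results.** We say that the order is $k+1$ when the symplectic form has a pole of order $k+1$. Thus $k=0$ is the log-symplectic case. Our main result, proved in §4.2, settles the question in all other orders.

**Theorem A.** *Let $n\ge 2$ and $k\ge 1$. There is a closed, connected, orientable hypersurface symplectic manifold of dimension $2n$ and order $k+1$ whose degeneracy locus $W$ is connected and two-sided, and such that no finite cover of $W$ is homotopy equivalent to a mapping torus of a closed manifold.*

The geometry of the hypersurface is encoded by what we call a *twisted cosymplectic structure*. On a manifold $W^{2n-1}$, it consists of one-forms $\alpha,\theta$ and a two-form $\beta$ such that
$$
d\theta=0,\qquad d\alpha=\theta\wedge\alpha,\qquad d\beta=0,\qquad \alpha\wedge\beta^{n-1}\ \text{is nowhere zero}. \tag{1}
$$
For $\theta=0$ this is a cosymplectic structure.

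We say that a foliated manifold $(W,\mathcal F)$ is *realized in order $k+1$* if there is a closed, connected, orientable hypersurface symplectic manifold of that order with two-sided degeneracy locus $W$ and induced foliation $\mathcal F$. The next theorem combines Prop. 1.3, Prop. 2.2 and Prop. 2.4.

**Theorem B.** *Let $W^{2n-1}$ be closed and connected, with a codimension-one foliation $\mathcal F$. The following are equivalent:*

- *$(W,\mathcal F)$ is realized in order $2$;*
- *$(W,\mathcal F)$ is realized in every even order;*
- *$T\mathcal F=\ker\alpha$ for a twisted cosymplectic structure $(\alpha,\theta,\beta)$.*

*If these conditions hold and $\dim W=3$, then $(W,\mathcal F)$ is realized in every order at least $2$.*

For a cooriented foliation of an oriented three-manifold, the third condition says that $\mathcal F$ is taut and transversely affine.

We then look for solutions of (1) on plumbed three-manifolds. The manifold $W_\Gamma$ below is defined in §3.1. If $\Gamma$ is the graph of a good resolution of a normal surface singularity, then $W_\Gamma$ is the link of the singularity. We obtain the following (Prop. 3.2 and Prop. 4.2).

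**Theorem C.** *Let $\Gamma$ be a connected negative definite plumbing graph that contains a cycle.*

*i) The manifold $W_\Gamma$ carries a twisted cosymplectic structure. Hence it is a degeneracy locus in every order at least $2$.*

*ii) Write $g_v$ and $d_v$ for the genus and valence of a vertex $v$. Suppose that $2g_v+d_v\ge2$ for all $v$, with strict inequality for some $v$. Then no finite index subgroup of $\pi_1(W_\Gamma)$ maps onto $\mathbb Z$ with finitely generated kernel.*

Several ingredients have earlier sources. The twisted one-form on the hypersurface appears in [BW]. The symplectic form $\beta+d(s\alpha)$ used in §2 is the one of Eliashberg–Thurston [ET]. Doubling a symplectic filling is the method of Frejlich–Martínez Torres–Miranda [FMM] in the log-symplectic case.

Gluing fibrations whose transverse measures agree only up to scale goes back to Hirsch's foliation [Hi]. Related linear equations govern immersed surfaces in graph manifolds, see Rubinstein–Wang [RW] and Buyalo–Svetlov [BS]. Graph manifolds that do not virtually fibre are known from Luecke–Wu [LW] and Neumann [Ne]. We claim no novelty for part ii) of Theorem C, and include a short proof for completeness. Our contribution is the realization theorem, the construction in part i), and the resulting answer to the question of Bischoff and Witte.

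**Organization of the paper.** In §1 we describe the structure induced on the degeneracy locus. In §2 we reverse this procedure and prove Theorem B. In §3 we solve (1) on plumbed manifolds. In §4 we study their finite covers and prove Theorem A.

## 1. Hypersurface symplectic manifolds

In this section we fix the definitions. We then show that in order two the degeneracy locus inherits a twisted cosymplectic structure (Prop. 1.3). All objects are smooth.

### 1.1. Hypersurface algebroids

**Definition 1.1.** Let $W\subset M$ be a closed embedded hypersurface. A *hypersurface algebroid of order $k+1$* is a Lie algebroid $A\to M$ whose anchor $\rho$ has the following properties:

- it is an isomorphism over $M\setminus W$;
- around each point of $W$ there are coordinates $(x_1,\dots,x_m,z)$ with $W=\{z=0\}$, in which $\rho$ takes a local frame of $A$ to
$$\partial_{x_1},\ \dots,\ \partial_{x_m},\ z^{k+1}\partial_z .$$

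Such coordinates are called *adapted*. In an adapted chart, the anchor identifies the sections of $A$ with the vector fields $\xi$ satisfying
$$
\xi(z)\in z^{k+1}C^\infty . \tag{2}
$$
In particular, whether a chart is adapted depends only on the function $z$.

Conversely, suppose a sheaf of vector fields is locally given by (2) near $W$ and consists of all vector fields away from $W$. Then it is locally free and closed under brackets, so it defines a hypersurface algebroid.

**Definition 1.2.** A *hypersurface symplectic manifold* is a manifold $M^{2n}$ with a hypersurface algebroid $A$ and a closed nondegenerate form $\Omega\in\Gamma(\wedge^2A^*)$. We call $W$ its *degeneracy locus*.

In an adapted chart we can write
$$
\Omega=\frac{dz}{z^{k+1}}\wedge a+b, \tag{3}
$$
where $a$ and $b$ are forms in the $x$-variables that depend smoothly on $z$. Denote by $a_0,b_0$ their values at $z=0$. Nondegeneracy along $W$ means that $a_0\wedge b_0^{n-1}$ is nowhere zero. Closedness reads
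$$d_xa=z^{k+1}\partial_zb,\qquad d_xb=0,$$
so $a_0$ and $b_0$ are closed.

The anchor takes $\Omega^{-1}$ to a Poisson structure on $M$, which is symplectic on $M\setminus W$. Along $W$, the kernel of $\rho$ is spanned by the section $e=z^{k+1}\partial_z$. The symplectic leaves in $W$ are therefore tangent to $\rho(e^{\perp_\Omega})=\ker a_0$. They form the *induced foliation* $\mathcal F$.

### 1.2. The structure on the degeneracy locus

**Proposition 1.3.** *Let $(M,A,\Omega)$ have order $k+1\ge2$, and let its degeneracy locus $W$ be compact and two-sided.*

*i) There are one-forms $\alpha,\theta$ on $W$ with $\ker\alpha=T\mathcal F$, $d\theta=0$ and $d\alpha=\theta\wedge\alpha$.*

*ii) If $k=1$, there is also a two-form $\beta$ such that $(\alpha,\theta,\beta)$ is twisted cosymplectic.*

*Proof.* Fix a tubular neighbourhood $W\times(-1,1)$ with normal coordinate $t$. We only use adapted charts in which $z/t>0$.

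i) Let $z$ and $z'=gz$ belong to two adapted charts. By (2), the function $\partial_{x_i}z'=z\,\partial_{x_i}g$ is divisible by $z^{k+1}$. Since $k\ge1$, the restriction $c:=g|_W$ is locally constant.

The form $dz'/z'^{\,k+1}$ takes the value $c^{-k}$ on $e$ along $W$, so $e'=c^ke$ there. Since $\iota_e\Omega=\rho^*a_0$ along $W$, we get $a_0'=c^ka_0$.

Now set $h:=\log(z/t)|_W$, so that $h'=h+\log c$. It follows that
$$
\alpha:=e^{-kh}a_0,\qquad \theta:=-k\,dh
$$
do not depend on the chart. They have the required properties because $a_0$ is closed.

ii) Pull $h$ back to the tubular neighbourhood and put $\tilde z:=e^ht$. Then $z-\tilde z$ is divisible by $t^2$. Vector fields tangent to $W$ preserve the ideal $(t^2)$. Hence $z$ and $\tilde z$ define the same condition (2) when $k=1$.

We may therefore use the adapted charts $(x,\tilde z)$, with $x$ pulled back from $W$. On overlaps, the functions $\tilde z$ differ by locally constant factors. So both the span of the $dx_i$ and the span of $d\tilde z$ are independent of the chart, and the same is true of the term $b$ in (3). Thus $\beta:=b_0$ is a global closed two-form on $W$, and $\alpha\wedge\beta^{n-1}$ is nowhere zero. ∎

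**Remark 1.4.** A cooriented foliation is *transversely affine* precisely when it is defined by forms as in i). If $\theta=df$ is exact, then $e^{-f}\alpha$ is closed, and $W$ fibres over the circle by [Ti]. So any example for Theorem A must have $[\theta]\neq0$ in $H^1(W;\mathbb R)$.

On a closed oriented three-manifold, a cooriented foliation is taut if and only if some closed two-form is positive on its leaves [Su]. This gives the reformulation stated after Theorem B.

## 2. Closed manifolds with prescribed degeneracy locus

Throughout this section, $(\alpha,\theta,\beta)$ is a twisted cosymplectic structure on a closed connected manifold $W^{2n-1}$, and $T\mathcal F=\ker\alpha$. We build a symplectic cylinder and add a copy of $W$ at infinity (§2.1). We then close up the result, in even order (§2.2) and in dimension four (§2.3).

### 2.1. The model at infinity

**Lemma 2.1.** *i) The form $\omega:=\beta+d(s\alpha)$ is symplectic on all of $W\times\mathbb R_s$.*

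*ii) Let $k\ge1$. On $W\times\mathbb R_t$, the vector fields $\xi$ with*
$$(k\,dt-t\theta)(\xi)\in t^{k+1}C^\infty$$
*define a hypersurface algebroid of order $k+1$ along $\{t=0\}$. The form*
$$\Omega_k:=\beta+d(t^{-k}\alpha)$$
*is a symplectic form on this algebroid, with induced foliation $\mathcal F$.*

*Proof.* i) We have $\omega=\beta+(ds+s\theta)\wedge\alpha$, and the second summand has square zero. The $2n$-forms $\beta^n$ and $\theta\wedge\alpha\wedge\beta^{n-1}$ vanish, since they come from $W$. Therefore
$$\omega^n=n\,ds\wedge\alpha\wedge\beta^{n-1},$$
which is a volume form for all values of $s$.

ii) Away from $t=0$, the form $\Omega_k$ is the pullback of $\omega$ under the local diffeomorphism $s=t^{-k}$. Near a point of $W$, write $\theta=df$ and set $z:=e^{-f/k}t$. Then
$$k\,dz=e^{-f/k}(k\,dt-t\theta),$$
so our condition on $\xi$ is exactly (2). The form $e^{-f}\alpha$ is closed, and $t^{-k}\alpha=z^{-k}e^{-f}\alpha$. Hence
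$$
\Omega_k=\frac{dz}{z^{k+1}}\wedge\big(-ke^{-f}\alpha\big)+\beta .
$$
This is of the form (3). It is nondegenerate by (1), and $\ker a_0=\ker\alpha$. ∎

### 2.2. Even order

**Proposition 2.2.** *If $k\geq 1$ is odd, then $(W,\mathcal F)$ is realized in order $k+1$ on the manifold $W\times S^1$.*

*Proof.* For odd $k$, the map $t\mapsto s=t^{-k}$ is a diffeomorphism of $\mathbb R\setminus\{0\}$. Gluing $\mathbb R_t$ to $\mathbb R_s$ along it gives a circle. The forms $\Omega_k$ and $\omega$ of Lemma 2.1 agree on the overlap, so they define a hypersurface symplectic structure on $W\times S^1$ with degeneracy locus $\{t=0\}$. This manifold is orientable because $\alpha\wedge\beta^{n-1}$ orients $W$. ∎

Together with Prop. 1.3, this proves the equivalences in Theorem B.

### 2.3. Dimension four

When $k$ is even, both sides of $\{t=0\}$ correspond to the end $s\to+\infty$. To obtain a connected degeneracy locus, we cap off the other end. We use the following known results.

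**Theorem 2.3.** *Let $W$ be a closed, connected, oriented three-manifold.*

*a) (Eliashberg–Thurston [ET]) Every smooth cooriented foliation of $W$, other than the foliation of $S^2\times S^1$ by spheres, can be $C^0$-approximated by positive contact structures.*

*b) (Eliashberg [El]; see also Etnyre [Et] for the contact case) Let $\beta$ be a closed two-form on $W$. Suppose that $\beta$ is positive on a positive contact structure, or on the fibres of a fibration $W\to S^1$. Then there is a compact symplectic four-manifold $(X,\omega_X)$ whose boundary is diffeomorphic to $W$, with $\omega_X$ restricting to $\beta$.*

**Proposition 2.4.** *If $\dim W=3$, then $(W,\mathcal F)$ is realized in order $k+1$ for every $k\ge1$.*

*Proof.* By Prop. 2.2 we may assume that $k$ is even. Orient $W$ by $\alpha\wedge\beta$. The form $\beta$ is positive on $T\mathcal F$, hence on every plane field sufficiently $C^0$-close to it. So Theorem 2.3 provides a compact symplectic manifold $(X,\omega_X)$ with boundary $(W,\beta)$. In the exceptional case of a), we use the statement on fibrations in b). We may take $X$ connected.

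The germ of a symplectic form along a hypersurface is determined up to isomorphism by its pullback to the hypersurface [Go]. Hence a collar of $\partial X$ is symplectomorphic to a one-sided neighbourhood of $W\times\{0\}$ in $(W\times\mathbb R,\omega)$. Replacing $\alpha$ by $-\alpha$ if necessary, we may assume that this is the side $s\le0$. We obtain a symplectic manifold
$$\widehat X:=X\cup\big(W\times[0,\infty)\big).$$

Take two copies $\widehat X_+,\widehat X_-$ and glue them to $W\times\mathbb R_t$ as follows. A point $(p,t)$ with $\pm t>0$ is identified with the point $(p,t^{-k})$ of $\widehat X_\pm$. The resulting manifold $M$ is diffeomorphic to the double of $X$, so it is closed, connected and orientable.

Both gluing maps pull $\omega$ back to $\Omega_k$. By Lemma 2.1, $M$ is hypersurface symplectic of order $k+1$, with degeneracy locus $\{t=0\}$ and induced foliation $\mathcal F$. ∎

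This completes the proof of Theorem B.

## 3. Twisted cosymplectic structures on plumbed manifolds

In this section we prove part i) of Theorem C. We reduce (1) to a linear system on the plumbing graph, with a multiplier on each edge. Negative definiteness rules out nonzero solutions when all multipliers equal $1$. Varying the multipliers around a cycle produces a positive solution.

### 3.1. Plumbed manifolds

Let $\Gamma$ be a finite connected graph with at least one edge. We allow multiple edges but no loops, and two edges with the same endpoints count as a cycle. Each vertex $v$ is labelled by a genus $g_v\ge0$ and an integer $e_v\ge1$.

Let $E(v)$ be the set of oriented edges starting at $v$, so that $d_v=|E(v)|$. For an oriented edge $\varepsilon$, denote by $w(\varepsilon)$ its endpoint and by $\bar\varepsilon$ its reverse. We call $\Gamma$ *negative definite* if
$$
\sum_v\sum_{\varepsilon\in E(v)}a_v\,a_{w(\varepsilon)}<\sum_ve_va_v^2\qquad\text{for every nonzero real vector }(a_v). \tag{4}
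$$

Write $S^1=\mathbb R/\mathbb Z$. Let $\Sigma_v$ be a compact, connected, oriented surface of genus $g_v$, with boundary circles indexed by $E(v)$. On the circle indexed by $\varepsilon$, choose a coordinate $x_\varepsilon\in S^1$ compatible with the boundary orientation, and extend it to a collar.

The *piece* at $v$ is $P_v:=\Sigma_v\times S^1$, with fibre coordinate $\varphi_v$. Choose integers $c_\varepsilon$ with $\sum_{\varepsilon\in E(v)}c_\varepsilon=e_v$. On the boundary torus indexed by $\varepsilon$ we use the coordinates
$$x_\varepsilon,\qquad y_\varepsilon:=\varphi_v-c_\varepsilon x_\varepsilon .$$

For each edge take a *neck* $N_\varepsilon=N_{\bar\varepsilon}=T^2\times[0,1]$, with two coordinate systems related by
$$
(x_{\bar\varepsilon},\,y_{\bar\varepsilon},\,r_{\bar\varepsilon})=(y_\varepsilon,\,x_\varepsilon,\,1-r_\varepsilon). \tag{5}
$$
For $\varepsilon\in E(v)$, glue $\{r_\varepsilon=0\}$ to the corresponding boundary torus of $P_v$. The result is a closed connected three-manifold $W_\Gamma$. Up to orientation, it is the boundary of the plumbing along $\Gamma$ of disc bundles with Euler numbers $-e_v$.

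The change of coordinates (5) preserves $dr\wedge dx\wedge dy$. So the product orientations of the pieces extend to an orientation of $W_\Gamma$.

Let $m_v$ be the class of the fibre of $P_v$. Let $\ell_\varepsilon$ be the class of a circle on which $y_\varepsilon$ and $r_\varepsilon$ are constant, oriented by $x_\varepsilon$. Then $m_v,\ell_\varepsilon$ form a basis of $H_1(N_\varepsilon)$, and $\ell_\varepsilon$ is the fibre of the adjacent piece $P_{w(\varepsilon)}$. The boundary of $\Sigma_v$ is null-homologous in $P_v$, so
$$
\sum_{\varepsilon\in E(v)}\ell_\varepsilon=e_v\,m_v\qquad\text{in }H_1(P_v). \tag{6}
$$

### 3.2. The twisted balancing equations

**Lemma 3.1.** *Let $\Gamma$ be negative definite.*

*i) There are numbers $b_v>0$ and $0<\kappa<1$ with $\sum_{\varepsilon\in E(v)}b_{w(\varepsilon)}=\kappa\,e_vb_v$ for all $v$.*

*ii) If $\Gamma$ contains a cycle, there are numbers $a_v>0$ and $\lambda_\varepsilon>0$ with $\lambda_{\bar\varepsilon}=\lambda_\varepsilon^{-1}$ and*
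$$
\sum_{\varepsilon\in E(v)}\lambda_\varepsilon\,a_{w(\varepsilon)}=e_va_v\qquad\text{for all }v. \tag{7}
$$

*Proof.* Given positive multipliers $\lambda_\varepsilon$, consider the matrix
$$B_{vw}=\frac1{e_v}\sum_{\varepsilon\in E(v),\ w(\varepsilon)=w}\lambda_\varepsilon .$$
It is nonnegative, and it is irreducible because $\Gamma$ is connected. By the Perron–Frobenius theorem, its spectral radius is a positive eigenvalue with a positive eigenvector.

i) Take all $\lambda_\varepsilon=1$. Let $\kappa$ be the spectral radius and $(b_v)$ the positive eigenvector. Inserting $(b_v)$ in (4) gives $\kappa<1$.

ii) Choose an oriented cycle through distinct vertices $v_1,\dots,v_l$, using $l$ distinct edges. For $\tau\ge1$, put $\lambda_\varepsilon=\tau$ on its oriented edges, $\lambda_\varepsilon=\tau^{-1}$ on their reverses, and $\lambda_\varepsilon=1$ on all other edges.

The spectral radius $\kappa(\tau)$ depends continuously on $\tau$, and $\kappa(1)<1$ by i). The spectral radius of a nonnegative matrix is at least each diagonal entry. Therefore
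$$
\kappa(\tau)^l\ \ge\ (B^l)_{v_1v_1}\ \ge\ \frac{\tau^l}{e_{v_1}\cdots e_{v_l}},
$$
which tends to infinity with $\tau$. So $\kappa(\tau)=1$ for some $\tau>1$. The corresponding positive eigenvector solves (7). ∎

### 3.3. Construction of the forms

**Proposition 3.2.** *If $\Gamma$ is negative definite and contains a cycle, then $W_\Gamma$ carries a twisted cosymplectic structure.*

*Proof.* Fix $a_v$ and $\lambda_\varepsilon$ as in Lemma 3.1 ii).

*Step 1: the one-forms on the pieces.* For $\varepsilon\in E(v)$ set
$$p_\varepsilon:=\lambda_\varepsilon a_{w(\varepsilon)}-c_\varepsilon a_v .$$
By (7), these numbers add up to zero. Hence there is a closed one-form $\eta_v$ on $\Sigma_v$ that equals $p_\varepsilon\,dx_\varepsilon$ near the boundary circle indexed by $\varepsilon$. On $P_v$ define
$$\alpha:=a_v\,d\varphi_v+\eta_v,\qquad\theta:=0 .$$
Near the boundary torus indexed by $\varepsilon$, the form $\alpha$ equals
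$$
\alpha_\varepsilon:=a_v\,dy_\varepsilon+\lambda_\varepsilon a_{w(\varepsilon)}\,dx_\varepsilon .
$$

*Step 2: the one-forms on the necks.* Regard $\alpha_\varepsilon$ and $\alpha_{\bar\varepsilon}$ as closed forms on $N_\varepsilon$. By (5),
$$
\alpha_{\bar\varepsilon}=a_{w(\varepsilon)}\,dx_\varepsilon+\lambda_\varepsilon^{-1}a_v\,dy_\varepsilon=\lambda_\varepsilon^{-1}\alpha_\varepsilon .
$$
Pick one orientation $\varepsilon$ of each edge. Choose a function $f$ on $[0,1]$ that equals $0$ near $0$ and $-\log\lambda_\varepsilon$ near $1$. On $N_\varepsilon$ put
$$
\alpha:=e^{f(r_\varepsilon)}\alpha_\varepsilon,\qquad\theta:=f'(r_\varepsilon)\,dr_\varepsilon .
$$
These forms match those of Step 1 at both ends of the neck. We obtain smooth forms on $W_\Gamma$ with $d\theta=0$ and $d\alpha=\theta\wedge\alpha$.

*Step 3: the two-form.* Let $U_v\subset W_\Gamma$ be the open set consisting of $P_v$ and the parts $\{r_\varepsilon<1\}$ of the necks $N_\varepsilon$, for $\varepsilon\in E(v)$. The projection $P_v\to\Sigma_v$ extends to a circle bundle $\pi_v\colon U_v\to\widehat\Sigma_v$, given on the necks by
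$$\pi_v(x_\varepsilon,y_\varepsilon,r_\varepsilon)=(x_\varepsilon,r_\varepsilon).$$
Here $\widehat\Sigma_v$ is $\Sigma_v$ with open collars attached. The formulas of Steps 1 and 2 show that $\alpha$ is positive on the oriented fibres of $\pi_v$.

Choose a compactly supported nonnegative two-form $\sigma_v$ on $\widehat\Sigma_v$ that is positive on $\Sigma_v$ and on the collars $\{r_\varepsilon\le\frac12\}$. Then $\pi_v^*\sigma_v$ extends by zero to a closed two-form on $W_\Gamma$.

The three-form $\alpha\wedge\pi_v^*\sigma_v$ is nonnegative everywhere. It is positive on $P_v$ and on the adjacent closed half-necks. As $v$ varies, these sets cover $W_\Gamma$. So
$$\beta:=\sum_v\pi_v^*\sigma_v$$
is closed and satisfies $\alpha\wedge\beta>0$. ∎

Together with Prop. 2.4, this proves part i) of Theorem C.

**Example 3.3.** Let $\Gamma$ have two vertices joined by two edges, with $g_v=1$ and $e_v=3$ at both vertices. Its intersection matrix
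$$\begin{pmatrix}-3&2\\2&-3\end{pmatrix}$$
is negative definite. If we take $a_v=1$ at both vertices, the system (7) becomes $\tau+\tau^{-1}=3$. It is solved by $\tau=(3+\sqrt5)/2$.

## 4. Finite covers of the degeneracy locus

We now prove part ii) of Theorem C and deduce Theorem A. An ordinary cohomology class satisfies balancing equations without multipliers, on $W_\Gamma$ and on each of its finite covers. Negative definiteness then forces it to vanish on every neck.

### 4.1. Cohomology of finite covers

Let $W'\to W_\Gamma$ be a connected finite cover. Its *pieces* and *necks* are the components of the preimages of the $P_v$ and the $N_\varepsilon$. We write $\deg P'$ and $\deg N'$ for their covering degrees.

**Lemma 4.1.** *If $\Gamma$ is negative definite, then every class $u\in H^1(W';\mathbb R)$ vanishes on every neck of $W'$.*

*Proof.* Let $q$ be the factorial of the degree of the cover. A loop that runs $q$ times around a fibre of $P_v$ lifts to a closed loop at every point above it. Within one piece $P'$ over $P_v$, all these lifts are freely homotopic. Let $a(P')$ be the value of $u$ on such a lift, divided by $q$.

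Let $N'$ be a neck over $N_\varepsilon$, with $\varepsilon\in E(v)$. It joins a piece $P'$ over $P_v$ to a piece $Q'$ over $P_{w(\varepsilon)}$. A finite cover of tori induces an isomorphism in real cohomology, so $u|_{N'}$ is the pullback of a unique class $u_{N'}\in H^1(N_\varepsilon;\mathbb R)$. By construction,
$$
u_{N'}(m_v)=a(P'),\qquad u_{N'}(\ell_\varepsilon)=a(Q'). \tag{8}
$$
So it suffices to show that $a$ vanishes on all pieces.

Take the full preimage in $P'$ of the relation (6), and evaluate $u$ on it. The full preimage in $N'$ of a loop $\gamma\subset N_\varepsilon$ has value $\deg N'\cdot u_{N'}(\gamma)$. For each $\varepsilon\in E(v)$, the degrees of the necks over $N_\varepsilon$ attached to $P'$ add up to $\deg P'$. Using (8), we find
$$
e_v\deg P'\cdot a(P')=\sum_{N'}\deg N'\cdot a(Q'). \tag{9}
$$
Here $N'$ runs over the necks attached to $P'$, and $Q'$ is the piece at the other end of $N'$.

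Let $b_v$ and $\kappa$ be as in Lemma 3.1 i). Let $\mu$ be the maximum of $|a(P')|/b_v$ over all vertices $v$ and all pieces $P'$ over $P_v$. At a piece attaining the maximum, (9) gives
$$
e_v\deg P'\cdot\mu\,b_v\ \le\ \deg P'\cdot\mu\sum_{\varepsilon\in E(v)}b_{w(\varepsilon)}\ =\ \kappa\,e_v\deg P'\cdot\mu\,b_v .
$$
Since $\kappa<1$, we conclude that $\mu=0$. ∎

### 4.2. Absence of fibrations

We use a standard fact about actions on trees [Se], [Ba]. If a finitely generated group acts on a tree without inversions and without a fixed vertex, then it has a unique minimal invariant subtree, and the quotient of this subtree is a finite graph.

**Proposition 4.2.** *Let $\Gamma$ be negative definite. Suppose that $2g_v+d_v\ge2$ for all $v$, with strict inequality for some $v$. Let $G\subset\pi_1(W_\Gamma)$ have finite index. Then no surjective homomorphism $u\colon G\to\mathbb Z$ has finitely generated kernel.*

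*Proof.* No surface $\Sigma_v$ is a disc, so the boundary tori of the pieces are $\pi_1$-injective. Let $\mathcal T$ be the Bass–Serre tree of the decomposition of $W_\Gamma$ into pieces. The group $G$ acts on $\mathcal T$ without inversions and with finite quotient. Its edge stabilizers are conjugates of the fundamental groups of the necks in the corresponding cover. They are abelian, and $u$ vanishes on them by Lemma 4.1.

Every vertex of $\mathcal T$ has valence at least two, since the universal cover of $\Sigma_v$ has at least two boundary components. Hence there are vertices arbitrarily far from any proper subtree. On the other hand, every vertex lies within bounded distance of any nonempty $G$-invariant subtree, because the quotient is finite. So $\mathcal T$ is the only nonempty $G$-invariant subtree.

Suppose that $K:=\ker u$ is finitely generated. We distinguish two cases.

*Case 1: $K$ fixes a vertex.* Since $K$ is normal, its fixed subtree is $G$-invariant, hence equal to $\mathcal T$. So $K$ lies in an edge stabilizer, and $G$ is solvable. But some $\Sigma_v$ has negative Euler characteristic. Thus $\pi_1(W_\Gamma)$ contains a nonabelian free group, and so does $G$. This is a contradiction.

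*Case 2: $K$ fixes no vertex.* The unique minimal $K$-invariant subtree is $G$-invariant, hence equal to $\mathcal T$. So $K$ has finitely many orbits of edges. Now let $H\subset G$ be the stabilizer of an edge. The $K$-orbits inside the $G$-orbit of this edge are in bijection with
$$K\backslash G/H\cong\mathbb Z/u(H)=\mathbb Z .$$
This set is infinite, which is again a contradiction. ∎

*Proof of Theorem A.* Let $\Gamma$ be the graph of Example 3.3. By Prop. 3.2 and Prop. 2.4, there is a closed, connected, orientable hypersurface symplectic four-manifold $(M,A,\Omega)$ of order $k+1$ with two-sided degeneracy locus $W_\Gamma$.

Take its product with $\mathbb{CP}^{n-2}$, equipped with the Fubini–Study form. This is a hypersurface symplectic manifold of dimension $2n$ and order $k+1$. Its degeneracy locus is
$$W=W_\Gamma\times\mathbb{CP}^{n-2},$$
and $\pi_1(W)=\pi_1(W_\Gamma)$.

If a closed connected manifold fibres over the circle, its fundamental group maps onto $\mathbb Z$ with kernel the fundamental group of a component of the fibre. This kernel is finitely generated. The graph $\Gamma$ satisfies the hypotheses of Prop. 4.2, so no finite index subgroup of $\pi_1(W)$ admits such a map. Hence no finite cover of $W$ is homotopy equivalent to a mapping torus of a closed manifold. ∎

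**Remark 4.3.** Both bounds in Theorem A are sharp. For $n=1$, the degeneracy locus is a union of circles. For $k=0$, it fibres over the circle by [GMP] and [Ti].

The strict inequality in Prop. 4.2 is needed too. If $\Gamma$ is a cycle of vertices of genus zero, then $W_\Gamma$ is a torus bundle over the circle.

## References

[Ba] H. Bass, *Covering theory for graphs of groups*, J. Pure Appl. Algebra 89 (1993).

[BPW] F. Bischoff, Á. del Pino, A. Witte, *Jets of foliations and $b^k$-algebroids*, preprint (2023).

[BS] S. Buyalo, P. Svetlov, *Topological and geometric properties of graph-manifolds*, St. Petersburg Math. J. 16 (2005).

[BW] F. Bischoff, A. Witte, *Polynomial degeneration and the Poisson geometry of truncated polynomials*, arXiv:2602.14341 (2026).

[El] Y. Eliashberg, *A few remarks about symplectic filling*, Geom. Topol. 8 (2004).

[ET] Y. Eliashberg, W. Thurston, *Confoliations*, University Lecture Series 13, Amer. Math. Soc. (1998).

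[Et] J. Etnyre, *On symplectic fillings*, Algebr. Geom. Topol. 4 (2004).

[FMM] P. Frejlich, D. Martínez Torres, E. Miranda, *A note on the symplectic topology of $b$-manifolds*, J. Symplectic Geom. 15 (2017).

[GMP] V. Guillemin, E. Miranda, A. R. Pires, *Symplectic and Poisson geometry on $b$-manifolds*, Adv. Math. 264 (2014).

[Go] M. Gotay, *On coisotropic imbeddings of presymplectic manifolds*, Proc. Amer. Math. Soc. 84 (1982).

[Hi] M. Hirsch, *A stable analytic foliation with only exceptional minimal sets*, in: Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer (1975).

[LW] J. Luecke, Y.-Q. Wu, *Relative Euler number and finite covers of graph manifolds*, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc. (1997).

[Ne] W. Neumann, *Commensurability and virtual fibration for graph manifolds*, Topology 36 (1997).

[RW] J. H. Rubinstein, S. Wang, *$\pi_1$-injective surfaces in graph manifolds*, Comment. Math. Helv. 73 (1998).

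[Sc] G. Scott, *The geometry of $b^k$ manifolds*, J. Symplectic Geom. 14 (2016).

[Se] J.-P. Serre, *Trees*, Springer (1980).

[Su] D. Sullivan, *A homological characterization of foliations consisting of minimal surfaces*, Comment. Math. Helv. 54 (1979).

[Ti] D. Tischler, *On fibering certain foliated manifolds over $S^1$*, Topology 9 (1970).
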